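\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1. }}

\begin{document}

\title[Power-law films in the Taylor--Couette setting]{Uniqueness and long-time behaviour of power-law films\\ in a two-fluid Taylor--Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the doubly degenerate fourth-order equation for a thin power-law film in a two-fluid Taylor--Couette flow dominated by surface tension. We prove that positive weak solutions are unique for every flow behaviour exponent $\alpha>0$. In the shear-thinning case, every non-negative initial value of finite energy gives rise to a global solution that converges to a circle. We determine the optimal uniform decay exponent of the energy, which changes its form at $\alpha=5$. In the shear-thickening case, convergence to a circle in finite time was known for interfaces close to a concentric circle. We extend it to a neighbourhood of every positive circle, with the optimal scaling as the circle approaches the inner cylinder, and we find the exact extinction rate. For arbitrary initial values the only alternative is that the minimal thickness tends to zero.
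\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 76A05, 76A20, 35A02, 35B40, 35K35, 35K65}

\noindent\textsc{Keywords: Taylor--Couette flow, power-law fluid, thin-film equation, uniqueness, long-time asymptotics, {\L}ojasiewicz inequality}

\section{Introduction}

When two immiscible viscous fluids fill the gap between concentric rotating cylinders, their interface moves under the action of surface tension and of the shear caused by the rotation. If the inner fluid forms a thin layer, lubrication theory reduces the two-phase Navier--Stokes system to one equation for the thickness $h$ of this layer. The reduction was carried out by Pernas-Casta\~no and Vel\'azquez \cite{PV} for Newtonian fluids, and by Lienstromberg, Pernas-Casta\~no and Vel\'azquez \cite{LPV} for an inner fluid with strain-dependent viscosity. For a power-law fluid and dominant surface tension it leads to the problem
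\begin{equation}\tag{P}\label{P}
\begin{cases}
\partial_t h+\partial_\theta\bigl(h^{\alpha+2}|\partial_\theta h+\partial_\theta^3h|^{\alpha-1}(\partial_\theta h+\partial_\theta^3h)\bigr)=0, & t>0,\ \theta\in S^1,\\
h(0,\cdot)=h_0, & \theta\in S^1,
\end{cases}
\end{equation}
where $S^1=\mathbb R/2\pi\mathbb Z$. The fluid is shear-thickening for $0<\alpha<1$, Newtonian for $\alpha=1$ and shear-thinning for $\alpha>1$. The average $\bar h$ is conserved, and we normalise it to $1$. Non-negative functions of the form $1+a\cos\theta+b\sin\theta$ are steady states. We call them \emph{circles}, since to leading order they describe circular interfaces. The energy
\[
E[h]=\frac12\int_{S^1}\bigl((\partial_\theta h)^2-(h-\bar h)^2\bigr)\,d\theta
\]
is comparable to the squared $H^1$-norm of the Fourier modes of order at least two. It gives no control of the centre $(a,b)$.

In \cite[Section 3]{LPV} it is shown that \eqref{P} has positive weak solutions for short times. It is also shown there that, for $\alpha<1$ and $h_0$ close to a constant in $H^1(S^1)$, some solution becomes a circle in finite time. For $\alpha>1$, Lienstromberg and Vel\'azquez \cite{LV} construct solutions for $\eps$-small data which converge to a circle at rate $t^{-1/(\alpha-1)}$, and they bound the displacement of the centre by $C\eps(1+|\log\eps|)$. Small data for $\alpha=1$ are treated in \cite{PV}. Analogous stability results on a flat substrate are due to Jansen, Lienstromberg and Nik \cite{JLN}. For $\alpha\ne1$, uniqueness of positive weak solutions is left open in these works and in \cite{GJL}. We are also not aware of a convergence result for \eqref{P} with $\alpha\neq1$ and large data.

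In the present work we first prove that positive weak solutions are unique for all $\alpha>0$, in the class used in \cite{LPV}, and that they depend continuously on the data (Theorem \ref{thm:unique}). The difficult case is $\alpha<1$. The flux is then only H\"older continuous in $\partial_\theta h+\partial_\theta^3h$, and the equation for the centre is not Lipschitz. We locate the centre by means of test functions built from the solution itself.

Next, we show that every positive circle is stable. For $\alpha<5$, the condition
\begin{equation}\label{eq:introbasin}
E[h_0]\le c_0(\alpha)\,(\min h_0)^{3/2}
\end{equation}
ensures that the solution stays between $\frac12h_0$ and $\frac32h_0$ and converges to a positive circle, in finite time if $\alpha<1$ (Theorem \ref{thm:basin}). The initial value may be arbitrarily close to touching the cylinder. The exponent $3/2$ and our bound for the extinction time $t^*$ are optimal, and the logarithm in the estimate of \cite{LV} disappears. For $\alpha<1$ we obtain the exact law $E[h(t)]\sim \mathrm{const}\cdot(t^*-t)^{2/(1-\alpha)}$ (Theorem \ref{thm:rate}). Initial values of arbitrarily large energy are admissible if they are uniformly close to a positive circle (Corollary \ref{cor:uniform}).

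In the shear-thinning case we remove all assumptions of smallness and positivity (Theorem \ref{thm:thinning}). Every non-negative $h_0\in H^1(S^1)$ gives rise to a global solution with zero contact angle. Every such solution converges to a circle, and
\begin{equation}\label{eq:introrate}
E[h(t)]\le C(\alpha)\,t^{-\kappa},\qquad \kappa=\min\Bigl\{\frac3{\alpha+1},\frac2{\alpha-1}\Bigr\},
\end{equation}
with an arbitrarily small loss in the exponent when $\alpha=5$. The constant does not depend on $h_0$, and $\kappa$ cannot be increased. The slower rate for $\alpha<5$ is caused by interfaces that nearly touch the cylinder. In the Newtonian case, every positive initial value gives rise to a solution that converges to a positive circle (Theorem \ref{thm:dichotomy}).

One natural statement remains unproved. We expect that for $\alpha<1$ \emph{every} positive initial value leads to a circle in finite time. We show that this happens unless $\min h(t,\cdot)\to0$ as $t\to\infty$ (Theorem \ref{thm:dichotomy}), but we cannot exclude that alternative. Nor do we exclude, for any $\alpha$, that a large positive solution touches the cylinder in finite time. This is open even for the Newtonian equation $h_t+(h^3h_{xxx})_x=0$. Positivity is known for mobility exponents at least $7/2$ \cite{BF,BBD}, and rupture has recently been proved for exponents below $1$ \cite{HJ}.

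Several of our tools have precedents. On a flat substrate, global non-negative solutions were constructed by Ansini and Giacomelli \cite{AG} for shear-thinning fluids, together with convergence to the mean, and by Gladbach, Jansen and Lienstromberg \cite{GJL} for all $\alpha>0$. From \cite{GJL} we take the idea of combining a repulsive potential with a localised Minty argument. Lemma \ref{lem:slope} is a pointwise relative of the Bernis inequalities on which \cite{AG} relies. Bounding the length of a trajectory by an energy--dissipation inequality is the method of {\L}ojasiewicz and Simon \cite{Simon}. The monotone quotient in Theorem \ref{thm:rate} is modelled on that of Berryman and Holland \cite{BH}, and the entropy used for $\alpha=1$ is that of Bernis and Friedman \cite{BF}. Uniqueness of strong solutions for Ellis fluids was proved by energy methods in \cite{LM}. Uniqueness in the presence of contact lines is a different problem, see \cite{BBD,GLN}.

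The paper is organised as follows. In Section \ref{sec:existence} we construct global solutions, and in Section \ref{sec:uniqueness} we prove uniqueness. Section \ref{sec:stability} deals with the stability of positive circles, and Section \ref{sec:large} with arbitrary initial values.

\section{Existence of global non-negative weak solutions}\label{sec:existence}

\para{Notation} We write $v'=\partial_\theta v$ and $\|v\|_s=\|v\|_{L_s(S^1)}$, and we set
\[
p=\alpha+1,\qquad q=\frac p\alpha,\qquad n=\alpha+2,\qquad \psi(s)=|s|^{\alpha-1}s,\qquad Lv=v'+v'''.
\]
Unless stated otherwise, constants $c,C>0$ depend only on $\alpha$. Since \eqref{P} is invariant under $h\mapsto\lambda h(\lambda^{2\alpha+1}t,\theta)$, we assume throughout that $\bar h_0=1$.

Let $\K=\operatorname{span}\{1,\cos,\sin\}$ be the kernel of $L$, equipped with some norm $|\cdot|$. Let $\Pi$ be the $L_2$-projection onto $\K$, and $v^\perp=v-\Pi v$. In terms of Fourier coefficients, $E[v]=\pi\sum_{|k|\ge2}(k^2-1)|v_k|^2$. Hence
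\begin{equation}\label{eq:E}
c\|v^\perp\|_{H^1}^2\le E[v]=E[v-\ell]\le\tfrac12\|(v-\ell)'\|_2^2,\qquad \ell\in\K.
\end{equation}
If $v\ge0$ and $\bar v=1$, then $|v_{\pm1}|\le1$, so that $\|v\|_{H^1}^2\le C(1+E[v])$. We denote by $(\cdot,\cdot)_E$ the symmetric bilinear form with $(v,v)_E=2E[v]$. If $\ell\in\K$ agrees with $v$ up to second order at $\theta_0$, variation of constants gives
\begin{equation}\label{eq:taylor}
(v-\ell)'(\theta)=\int_{\theta_0}^\theta\sin(\theta-s)\,Lv(s)\,ds,\qquad\text{and thus}\qquad\|v^\perp\|_{W^2_\infty}\le C\|Lv\|_1 .
\end{equation}
For $v\geq 0$, the flux is $j=v^n\psi(Lv)$ on $\{v>0\}$ and $j=0$ elsewhere. The dissipation is $D[v]=\int_{\{v>0\}}v^n|Lv|^p\,d\theta$. By H\"older's inequality,
\begin{equation}\label{eq:flux}
\Bigl|\int_{S^1}j\varphi\,d\theta\Bigr|\le D[v]^{1/q}\Bigl(\int_{S^1}v^n|\varphi|^p\,d\theta\Bigr)^{1/p}.
\end{equation}

\begin{definition}
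A \emph{positive weak solution} on $[0,T]$ is a positive function
\[
h\in C([0,T];H^1(S^1))\cap L_p((0,T);W^3_p(S^1))
\]
that satisfies $\partial_th+j'=0$ in distributions.

A \emph{global weak solution} is a continuous function $h\ge0$ on $[0,\infty)\times S^1$, bounded in $H^1(S^1)$ uniformly in time, with $h(0)=h_0$ and $h'''\in L_{p,\mathrm{loc}}(\{h>0\})$, that satisfies $\partial_th+j'=0$ in distributions and
\begin{equation}\label{eq:EI}
E[h(t)]+\int_0^tD[h(s)]\,ds\le E[h_0],\qquad t\ge0.
\end{equation}
\end{definition}

The first class is the one of \cite[Theorem 3.1]{LPV}. This section is devoted to the following result.

\begin{theorem}\label{thm:existence}
For every $\alpha>0$ and every non-negative $h_0\in H^1(S^1)$ there is a global weak solution of \eqref{P}.
\end{theorem}

We use two standard facts. First, suppose that $u$ is bounded in $H^1(S^1)$ uniformly in time and that $\partial_tu+k'=0$ with $k\in L_q((0,\infty)\times S^1)$. Testing with a mollifier of width $\delta\le1$ yields
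\begin{equation}\label{eq:modulus}
|u(t,\theta)-u(s,\theta)|\le C\bigl(\delta^{1/2}+\delta^{-2}|t-s|^{1/p}\bigr),
\end{equation}
with $C$ depending on these two bounds. Thus $u$ is uniformly continuous.

The second fact is Minty's trick. On a bounded domain, let $0\le m_k\to m$ uniformly with $m$ bounded, $F_k\rightharpoonup F$ in $L_p$ and $m_k\psi(F_k)\rightharpoonup j$ in $L_q$. If $\limsup\int m_k|F_k|^p\le\int jF$, then $j=m\psi(F)$. Indeed, monotonicity gives $\int(j-m\psi(\xi))(F-\xi)\ge0$ for all $\xi\in L_p$, and one takes $\xi=F\pm\delta\varphi$ with $\delta\to0$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $u\in C([0,T]\times S^1)\cap L_p((0,T);W^3_p(S^1))$ satisfy $\partial_tu+k'=0$ with $k\in L_q((0,T)\times S^1)$. Then $u\in C([0,T];H^1(S^1))$. If $G$ is $C^2$ near the range of $u$, then $E[u]$ and $\int G(u)$ are absolutely continuous in time, and
\[
\frac d{dt}E[u]=-\int_{S^1}k\,Lu\,d\theta,\qquad \frac d{dt}\int_{S^1}G(u)\,d\theta=\int_{S^1}k\,G''(u)u'\,d\theta .
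\]
\end{lemma}

\begin{proof}
The identities hold for the mollifications $u^\delta,k^\delta$ in $\theta$. Apply the first one to $u^\delta-u^{\tilde\delta}$ and integrate from a time $s$ with $u(s)\in H^1(S^1)$. By \eqref{eq:E}, $(u^\delta)$ is a Cauchy family in $C([0,T];H^1(S^1))$. Now let $\delta\to0$ in the integrated identities.
\end{proof}

In particular, a global weak solution is a positive weak solution on each compact time interval on which it is positive, and there $\frac d{dt}E[h]=-D[h]$.

\para{The penalised problem} For $\eps\in(0,1)$ let $G_\eps(s)=\eps^{-15}(\eps-s)_+^3$. This function is $C^2$, convex and non-increasing. We put
\[
E_\eps[u]=E[u]+\int_{S^1}G_\eps(u)\,d\theta,\qquad F_\eps[u]=Lu-G_\eps''(u)u',\qquad D_\eps[u]=\int_{\{u>0\}}u^n|F_\eps[u]|^p\,d\theta .
\]

\begin{lemma}\label{lem:penalised}
Let $R>0$ and let $\eps$ be sufficiently small in terms of $R$. Let $u_0\in H^1(S^1)$ satisfy $u_0\ge\eps$, $\bar u_0=1$ and $E[u_0]\le R$. Then there is a solution $u\in C([0,\infty);H^1(S^1))\cap L_{p,\mathrm{loc}}([0,\infty);W^3_p(S^1))$ of
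\[
\partial_tu+\bigl(u^n\psi(F_\eps[u])\bigr)'=0,\qquad u(0)=u_0.
\]
It satisfies $u\ge\eps-C_R\eps^3\ge\eps/2$ and $E_\eps[u(t)]+\int_0^tD_\eps[u]\,ds=E[u_0]$.
\end{lemma}

\begin{proof}
(i) Let $v\ge0$, $\bar v=1$, $E_\eps[v]\le R$ and $\delta=\max(\eps-v)_+$. Since $\|v\|_{H^1}\le C_R$, we have $\eps-v\ge\delta/2$ on an interval of length $c_R\delta^2$. Hence $\eps^{-15}\delta^5\le C_R$, that is, $v\ge\eps-C_R\eps^3$.

(ii) Let $\Pi_N$ be the projection onto trigonometric polynomials of degree at most $N$. In this space we solve
\begin{equation}\label{eq:galerkin}
\partial_tu^N+(\Pi_Nj^N)'=0,\qquad j^N=(u^N)^n\psi(F^N),\qquad F^N=\Pi_NF_\eps[u^N].
\end{equation}
The initial value is the $N$-th Fej\'er mean of $u_0$, which is at least $\eps$ and has energy at most $E[u_0]$. Peano's theorem gives a local positive solution, and $\frac d{dt}E_\eps[u^N]=-\int j^NF^N\le0$. By (i), the solution is global and $u^N\geq\eps/2$.

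(iii) The sequences $u^N$, $F^N$ and $j^N$ are bounded in $L_\infty(H^1)$, $L_p$ and $L_q$, respectively, and $\Pi_N$ is uniformly bounded on $L_q$. By \eqref{eq:modulus}, along a subsequence $u^N\to u$ locally uniformly, $F^N\rightharpoonup F$ and $j^N\rightharpoonup j$. Then $\partial_tu+j'=0$ and $F=(u+u''-G_\eps'(u))'$. The second identity shows that $u''$, and hence $u'$, belongs to $L_p((0,T);L_\infty)$. It then shows that $u\in L_p((0,T);W^3_p)$ and $F=F_\eps[u]$. Lower semicontinuity and Lemma \ref{lem:chain} give
\[
\limsup_{N\to\infty}\int_0^T\!\!\int_{S^1}j^NF^N\le E[u_0]-E_\eps[u(T)]=\int_0^T\!\!\int_{S^1}jF .
\]
Minty's trick yields $j=u^n\psi(F)$, and the energy identity follows.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $h^k\ge0$ be continuous and bounded in $L_\infty((0,\infty);H^1(S^1))$. Suppose that $\partial_th^k+(j^k)'=0$ with $j^k=(h^k)^n\psi(F^k)$ and $\iint(h^k)^n|F^k|^p\le C$. Suppose also that $F^k=Lh^k$ on $\{h^k>\eps_k\}$, where $0\le\eps_k\to0$. Then a subsequence converges locally uniformly to a function $h$ that has all properties of a global weak solution except possibly \eqref{eq:EI}. Moreover,
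\[
\int_s^tD[h]\le\liminf_{k\to\infty}\int_s^t\!\!\int_{S^1}(h^k)^n|F^k|^p,\qquad 0\le s<t .
\]
\end{lemma}

\begin{proof}
We have $|j^k|^q=(h^k)^{n/\alpha}\cdot(h^k)^n|F^k|^p$. By \eqref{eq:modulus}, along a subsequence $h^k\to h$ locally uniformly and $j^k\rightharpoonup j$ in $L_q$, with $j=0$ almost everywhere on $\{h=0\}$.

Let $I\times U$ be a rectangle compactly contained in $\{h>0\}$. For large $k$, the functions $h^k$ are bounded in $L_p(I;W^3_p(U))$. By interpolation, $w=h^k-h$ tends to zero in $L_p(I;C^2(\bar U))$. Together with the $H^1$-bound, this gives $w'\to0$ in $L_2(I\times U)$. For $0\le\zeta\in C_c^\infty(I\times U)$, mollification as in Lemma \ref{lem:chain} shows that
\[
\iint(j^k-j)(\zeta w')''=\frac12\iint\partial_t\zeta\,(w')^2\longrightarrow0 .
\]
Since $(\zeta w')''-\zeta Lw\to0$ in $L_p$, we obtain $\iint\zeta j^kLh^k\to\iint\zeta jLh$. Minty's trick with $m_k=\zeta(h^k)^n$ gives $j=h^n\psi(Lh)$ on $\{h>0\}$. The last assertion follows from weak lower semicontinuity on compact subsets of $\{h>0\}$.
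\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence}}]
Let $h^\eps$ be given by Lemma \ref{lem:penalised} with $u_0=(1-\eps)h_0+\eps$. Then $E[u_0]\le E[h_0]$. Lemma \ref{lem:compact} provides a limit $h$ along a sequence $\eps\to0$, and \eqref{eq:EI} follows by lower semicontinuity.
\end{proof}

\section{Uniqueness and continuous dependence of positive weak solutions}\label{sec:uniqueness}

\begin{theorem}\label{thm:unique}
Let $\alpha>0$, and let $h$ be a positive weak solution on $[0,T]$ with initial value $h_0$.
\begin{itemize}
\item[(i)] There is no other positive weak solution on $[0,T]$ with this initial value.
\item[(ii)] Let $h^k$ be global weak solutions whose initial values are bounded in $H^1(S^1)$ and converge uniformly to $h_0$. Then $h^k\to h$ uniformly on $[0,T]\times S^1$ and in $L_p((0,T);C^2(S^1))$.
\end{itemize}
\end{theorem}

Consequently, all global weak solutions with a given positive initial value coincide until they first touch the cylinder.

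The energy of the difference of two solutions controls everything except its component in $\K$. For $\alpha<1$ we recover that component with the following lemma. Here $\langle Lv,\varphi\rangle=\int v'(\varphi+\varphi'')\,d\theta$ for $v\in H^1(S^1)$ and $\varphi\in H^2(S^1)$.

\begin{lemma}\label{lem:nondeg}
If $v\in H^1(S^1)\setminus\K$, there are $\eta_1,\eta_2,\eta_3\in C^\infty(S^1)$ such that $\ell\mapsto(\langle Lv,\eta_i\ell\rangle)_{i=1}^3$ is injective on $\K$.
\end{lemma}

\begin{proof}
Since $\dim\K=3$, it suffices to show that the distribution $\ell\,Lv$ is non-zero for each $\ell\in\K\setminus\{0\}$. Such an $\ell$ has no zero, two simple zeros $\theta_1,\theta_2$, or one double zero $\theta_1$. If $\ell\,Lv=0$, then $Lv$ is accordingly $0$, $a\delta_{\theta_1}+b\delta_{\theta_2}$, or $a\delta_{\theta_1}+b\delta'_{\theta_1}$. Now $Lv$ annihilates $\K$. Elements of $\K$ can take arbitrary values at two points, and also an arbitrary value and derivative at one point. Hence $a=b=0$ and $v\in\K$, a contradiction.
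\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:unique}}]
Let $h_1,h_2$ be positive weak solutions with initial value $h_0$ and fluxes $j_1,j_2$. It suffices to show that they agree for a short time, since the argument can be restarted at the last time up to which they agree. If $h_0\in\K$, the energy identity forces $j_1=j_2=0$. We therefore assume $h_0\notin\K$. Constants may depend on $h_1$ and $h_2$.

(i) \emph{The energy of the difference.} Put $w=h_1-h_2$, $S=|Lh_1|+|Lh_2|$, and
\[
d(t)=1+\int_{S^1}S^p\,d\theta,\qquad\Delta(t)=\int_{\{S>0\}}S^{\alpha-1}|Lw|^2\,d\theta .
\]
Then $d\in L_1(0,T)$, and $\int S^\alpha|Lw|\le(d\Delta)^{1/2}$. For $a\ne b$, the quotient $(\psi(a)-\psi(b))/(a-b)$ is comparable to $(|a|+|b|)^{\alpha-1}$. Writing $j_1-j_2=h_1^n(\psi(Lh_1)-\psi(Lh_2))+(h_1^n-h_2^n)\psi(Lh_2)$, we obtain
\begin{equation}\label{eq:dj}
|j_1-j_2|\le C\bigl(S^{\alpha-1}|Lw|+S^\alpha|w|\bigr)
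\end{equation}
and, by Lemma \ref{lem:chain},
\begin{equation}\label{eq:dE}
\frac d{dt}E[w]\le-c\Delta+C\|w\|_\infty(d\Delta)^{1/2}.
\end{equation}
Let $J(t)=\int_0^t(j_1-j_2)\,ds$ and $\ell=\Pi J$. Since $J'=-w$, we have $J\in C([0,T];H^2)\cap L_p((0,T);W^4_p)$. By \eqref{eq:E} and \eqref{eq:taylor},
\begin{equation}\label{eq:J}
\|w\|_\infty\le C\bigl(|\ell|+E[w]^{1/2}\bigr),\qquad\|J^\perp\|_{H^2}\le CE[w]^{1/2},\qquad\|J\|_{W^3_\infty}\le C\bigl(|\ell|+\|Lw\|_1\bigr).
\end{equation}

We claim that on some interval $[0,\tau]$ there is an absolutely continuous, vector-valued function $Z$ with $Z(0)=0$ such that $Y=E[w]+|Z|^2$ satisfies
\begin{equation}\label{eq:Z}
|\ell|\le CY^{1/2},\qquad\Bigl|\frac{dZ}{dt}\Bigr|\le C\bigl((d\Delta)^{1/2}+d\,Y^{1/2}\bigr).
\end{equation}
Granting this, \eqref{eq:dE} and Young's inequality give $\frac d{dt}Y\le C\,d\,Y$. By Gronwall's lemma $Y=0$ on $[0,\tau]$, and hence $w=0$ there.

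(ii) \emph{Proof of the claim for $\alpha\ge1$.} Take $Z=\ell$. By \eqref{eq:dj},
\[
\Bigl|\frac{d\ell}{dt}\Bigr|\le C\|j_1-j_2\|_1\le C\Delta^{1/2}\Bigl(\int S^{\alpha-1}\Bigr)^{1/2}+C\|w\|_\infty\int S^\alpha,
\]
and both integrals are at most $Cd$.

(iii) \emph{Proof of the claim for $\alpha<1$.} Choose $\eta_i$ by Lemma \ref{lem:nondeg} with $v=h_0$, and set
\[
Z_i(t)=\langle Lh_1(t),\eta_iJ(t)\rangle,\qquad i=1,2,3 .
\]
As $h_1$ is continuous in $H^1(S^1)$, the injectivity in Lemma \ref{lem:nondeg} persists uniformly for $v=h_1(t)$ on some interval $[0,\tau]$. The second bound in \eqref{eq:J} then gives $|\ell|\le C(|Z|+E[w]^{1/2})$. Mollifying $h_1$ in $\theta$ and passing to the limit, we see that $Z_i$ is absolutely continuous with
\[
\frac{dZ_i}{dt}=\int_{S^1}\eta_i\,Lh_1\,(j_1-j_2)\,d\theta-\int_{S^1}j_1\,\bigl(L(\eta_iJ)\bigr)'\,d\theta .
\]
By \eqref{eq:dj}, the first integral is bounded by $C(d\Delta)^{1/2}+Cd\|w\|_\infty$. The factor $Lh_1$ has cancelled the singular weight $S^{\alpha-1}$. In the second integral, $|(L(\eta_iJ))'+\eta_iLw|\le C\|J\|_{W^3_\infty}$. Thus it is bounded by
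\[
C(d\Delta)^{1/2}+C\bigl(|\ell|+\|Lw\|_1\bigr)\int S^\alpha .
\]
Finally, H\"older's inequality gives
\[
\|Lw\|_1\int S^\alpha\le\Delta^{1/2}\Bigl(\int S^{1-\alpha}\Bigr)^{1/2}\int S^\alpha\le C\Delta^{1/2}d^{\frac{1-\alpha}{2p}+\frac\alpha p}=C(d\Delta)^{1/2}.
\]
This proves \eqref{eq:Z}, and hence uniqueness.

(iv) \emph{Continuous dependence.} By Lemma \ref{lem:compact} with $\eps_k=0$, each subsequence of $(h^k)$ has a locally uniformly convergent subsequence. Its limit is a positive weak solution as long as it is positive, so it equals $h$ on $[0,T]$. Hence $h^k\to h$ uniformly there. For large $k$, \eqref{eq:EI} then bounds $h^k$ in $L_p((0,T);W^3_p)$, and interpolation completes the proof.
\end{proof}

\section{Stability of positive circles -- Admissible data and exact rates}\label{sec:stability}

\subsection{Convergence to a positive circle}
Let $\nu=3/2$ if $\alpha<5$, and $\nu=2$ if $\alpha\ge5$.

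\begin{theorem}\label{thm:basin}
For every $\alpha>0$ there is $c_0>0$ with the following property. Let $h_0\in H^1(S^1)$ satisfy
\begin{equation}\label{eq:basin}
\mu=\min h_0>0\qquad\text{and}\qquad E[h_0]\le c_0\,\mu^\nu .
\end{equation}
Then the global weak solution is unique and satisfies $\frac12h_0\le h(t)\le\frac32h_0$ for all $t\ge0$. There is a positive circle $h_\infty$ such that
\begin{equation}\label{eq:centre}
\|h(t)-h_\infty\|_{H^1}\le C_\mu\,E[h(t)]^{1/2}\longrightarrow0\qquad\text{as }t\to\infty,
\end{equation}
where $C_\mu$ is bounded when $\mu$ is bounded away from zero. If $\alpha<1$, then $h(t)=h_\infty$ for all $t\ge t^*$, where
\begin{equation}\label{eq:tstar}
t^*\le C\mu^{-\frac{5-\alpha}4}E[h_0]^{\frac{1-\alpha}2}.
\end{equation}
\end{theorem}

In particular, if $\|h_0-1\|_{H^1}\le\eps$ with $\eps$ small, then $\|h(t)-1\|_{H^1}\le C\eps$ for all $t$.

A circle of minimal thickness $r^2$ has a neck of width $r$. The idea is to follow the centre by local averages over this neck, where the mobility is small. For $r\in(0,1]$ and $\theta\in[-\pi,\pi]$ we put
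\[
\rho(\theta)=r+|\theta|,\qquad\Lambda(r)=\int_{-\pi}^\pi\rho^{-6/p}\,d\theta .
\]
The function $\Lambda$ is decreasing. It is comparable to $r^{1-6/p}$ if $\alpha<5$, to $\log(2/r)$ if $\alpha=5$, and to $1$ if $\alpha>5$.

\begin{lemma}\label{lem:shape}
There is $c_1>0$ with the following property. Let $v\ge0$ with $\bar v=1$ attain its minimum $\mu\le r^2$ at $\theta=0$, and let $E[v]\le c_1r^3$. Then $v\le C\rho^2$ on $[-\pi,\pi]$, and $v\ge c\rho^2$ for $|\theta|\ge r$. If $\mu=r^2$, the lower bound holds everywhere.
\end{lemma}

\begin{proof}
Write $v=\mu+A(1-\cos\theta)+b\sin\theta+e$ with $e=v^\perp-v^\perp(0)$. By \eqref{eq:E}, $|e|\le\lambda^{3/2}r^{3/2}|\theta|^{1/2}$, where $\lambda=Cc_1^{1/3}\le1$. Taking averages gives $|A-(1-\mu)|\le C\lambda$. The inequalities $v(\pm\lambda r)\ge\mu$ give $|b|\sin(\lambda r)\le C\lambda^2r^2$, so that $|b|\le C\lambda r$. Therefore
\[
|v-\mu-(1-\mu)(1-\cos\theta)|\le C\lambda\rho^2 .
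\]
As $\mu+(1-\mu)(1-\cos\theta)$ is comparable to $\mu+\theta^2$, the lemma follows for small $c_1$.
\end{proof}

\begin{lemma}\label{lem:poincare}
Let $v\ge0$ belong to $W^3_{p,\mathrm{loc}}(\{v>0\})$, and let $v\ge\lambda\rho^2$ on $[\theta,\pi]$, where $\lambda>0$ and $\theta\ge-r$. If $\ell\in\K$ agrees with $v$ up to second order at $\pi$, then
\begin{equation}\label{eq:pointwise}
|(v-\ell)'(\theta)|\le C\lambda^{-n/p}D[v]^{1/p}\rho(\theta)^{-3/p}.
\end{equation}
The same holds on $[-\pi,\theta]$ with $\theta\le r$. If $v\ge\lambda\rho^2$ everywhere, then
\begin{equation}\label{eq:poincare}
E[v]\le C\lambda^{-2n/p}\Lambda(r)D[v]^{2/p}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[\theta,\pi]$ we have $|\sin(\theta-s)|\le\rho(s)$. By \eqref{eq:taylor} and H\"older's inequality,
\[
|(v-\ell)'(\theta)|\le\lambda^{-n/p}D[v]^{1/p}\Bigl(\int_\theta^\pi\rho^{\,q-2n/\alpha}\,ds\Bigr)^{1/q}.
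\]
Since $q-2n/\alpha=-1-3/\alpha$, this is \eqref{eq:pointwise}. Squaring, integrating and using \eqref{eq:E} gives \eqref{eq:poincare}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:basin}}]
After a rotation, $h_0(0)=\mu$. Put $r=\sqrt\mu$ and take $c_0\le c_1$. By Lemma \ref{lem:shape}, $c\rho^2\le h_0\le C\rho^2$. Let $h$ be a global weak solution, and let $[0,T_1)$ be the maximal interval on which $|h-h_0|\le\frac12h_0$. We abbreviate $E(t)=E[h(t)]$ and $D(t)=D[h(t)]$.

(i) On $[0,T_1)$, \eqref{eq:poincare} gives
\begin{equation}\label{eq:ode}
-\frac{dE}{dt}=D\ge c\,(E/\Lambda(r))^{p/2}.
\end{equation}
Where $E>0$ we thus have $D^{1/q}=D\cdot D^{-1/p}\le C\Lambda(r)^{1/2}DE^{-1/2}$. Where $E=0$ we have $D=0$. Hence
\begin{equation}\label{eq:length}
\int_s^tD^{1/q}\,d\tau\le C\Lambda(r)^{1/2}E(s)^{1/2},\qquad0\le s\le t<T_1 .
\end{equation}

(ii) Let $\varphi(\theta)=r^{-1}\chi(\theta/r)$ with a fixed $\chi\in C_c^\infty(-1,1)$. On its support $h\le Cr^2$, so that $\int h^n|\varphi'|^p\le Cr^{2n-2p+1}=Cr^3$. Put $u=h(t)-h_0$. By \eqref{eq:flux}, \eqref{eq:length} and the choice of $\nu$,
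\begin{equation}\label{eq:average}
\Bigl|\int_{S^1}u\varphi\,d\theta\Bigr|\le Cr^{3/p}\Lambda(r)^{1/2}E[h_0]^{1/2}\le C\sqrt{c_0}\,r^2 .
\end{equation}
Since $\bar u=0$, we may write $u=a\cos\theta+b\sin\theta+e$ with $e=u^\perp-u^\perp(0)\cos\theta$. From $\|u^\perp\|_{H^1}\le C\sqrt{c_0}\,r^{3/2}$ we obtain $|e|\le C\sqrt{c_0}\,\rho^2$. We use \eqref{eq:average} once with an even $\chi\ge0$, and once with an odd $\chi$ such that $\theta\chi(\theta)\ge0$. This gives $|a|+r|b|\le C\sqrt{c_0}\,r^2$. Therefore $|u|\le C\sqrt{c_0}\,\rho^2\le\frac14h_0$ if $c_0$ is small. By continuity $T_1=\infty$, and uniqueness follows from Theorem \ref{thm:unique}.

(iii) By \eqref{eq:ode}, $E(t)\to0$. Moreover, $|\frac d{dt}\Pi h|\le C\|j\|_1\le CD^{1/q}$. So \eqref{eq:length} shows that $\Pi h(t)$ has a limit $h_\infty\geq\frac12h_0$, and that \eqref{eq:centre} holds with $C_\mu=C\Lambda(\sqrt\mu)^{1/2}$. For $\alpha<1$, \eqref{eq:ode} reads $\frac d{dt}E^{(1-\alpha)/2}\le-c\mu^{(5-\alpha)/4}$ as long as $E>0$. This proves \eqref{eq:tstar}.
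\end{proof}

\begin{corollary}\label{cor:uniform}
Let $h_*$ be a positive circle and $R>0$. There is $\delta>0$ such that, if $E[h_0]\le R$ and $\|h_0-h_*\|_\infty\le\delta$, the global weak solution is unique, is positive, and converges to a positive circle. For $\alpha<1$ it reaches this circle in finite time.
\end{corollary}

\begin{proof}
Let $h_0^k\to h_*$ uniformly with $E[h_0^k]\le R$. Apply Theorem \ref{thm:unique} (ii) to the stationary solution $h_*$. For large $k$, we have $h^k\ge\frac12\min h_*$ on $[0,1]\times S^1$, and $h^k(t_k)$ satisfies \eqref{eq:basin} for some $t_k\in[0,1]$. Now use Theorem \ref{thm:basin}.
\end{proof}

\subsection{Exact rates and optimality}

\begin{theorem}\label{thm:rate}
Let $h_0\notin\K$ satisfy \eqref{eq:basin}, and let $t^*=\sup\{t:E[h(t)]>0\}$. Then $t^*<\infty$ if and only if $\alpha<1$. Moreover, there is $\lambda\in(0,\infty)$ such that, as $t\nearrow t^*$,
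\[
\begin{cases}
E[h(t)]\sim\bigl(\tfrac{1-\alpha}2\lambda\,(t^*-t)\bigr)^{\frac2{1-\alpha}}, & \alpha<1,\\[2pt]
\log E[h(t)]\sim-\lambda t, & \alpha=1,\\[2pt]
E[h(t)]\sim\bigl(\tfrac{\alpha-1}2\lambda\,t\bigr)^{-\frac2{\alpha-1}}, & \alpha>1 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Since $\frac d{dt}E[h]=-D[h]$, it suffices to show that $D[h(t)]/E[h(t)]^{p/2}$ has a limit $\lambda\in(0,\infty)$ as $t\nearrow t^*$. Constants may depend on $\mu$.

(i) Let $s<T<t^*$ with $D[h(s)]<\infty$. Consider the approximations \eqref{eq:galerkin} for the initial value $h(s)$ at time $s$, with a small $\eps<\mu/4$. Their limit solves \eqref{P} as long as it exceeds $\eps$, so it equals $h$ by Theorem \ref{thm:unique}. For large $N$ in the subsequence, $u=u^N$ therefore satisfies $\mu/4\le u\le C$ and $E[u]>0$ on $[s,T]$, and the potential is inactive. Testing \eqref{eq:galerkin} gives
\[
(\partial_tu,v)_E=-\int_{S^1}j^NLv\,d\theta
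\]
for all trigonometric polynomials $v$ of degree at most $N$.

(ii) Let $x=(2E[\partial_tu])^{1/2}$, $y=(2E[u])^{1/2}$ and $D=D[u]$. The choice $v=u$ gives $y\frac{dy}{dt}=-D$ and $D\le xy$. By \eqref{eq:taylor}, $y\le CD^{1/p}$. Hence $\|j^N\|_1\le CD\cdot D^{-1/p}\le Cx$, and so $\|\partial_tu\|_\infty\le C(x+\|j^N\|_1)\le Cx$. The choice $v=\partial_tu$ now gives
\[
\frac{dD}{dt}=p\int j^NL\partial_tu+n\int u^{n-1}\partial_tu\,|Lu|^p\le-px^2+C_*xD .
\]
Consequently,
\[
\frac d{dt}\log\frac D{y^p}\le-\frac{px^2}D+C_*x+\frac{pD}{y^2}.
\]
We take $s$ so close to $t^*$ that $y\le2p/C_*$. The right-hand side is then non-increasing in $x$ for $x\ge D/y$. At $x=D/y$ it equals $C_*D/y=-C_*\frac{dy}{dt}$. Thus $\Theta[u]=Dy^{-p}e^{C_*y}$ is non-increasing in time.

(iii) The Fej\'er means of $h(s)$ converge in $W^3_p$, so $\Theta[u^N(s)]\to\Theta[h(s)]$. By (ii), $u^N(T)$ is bounded in $W^3_p$. It therefore converges to $h(T)$ weakly in $W^3_p$ and strongly in $H^1$, which gives $\Theta[h(T)]\le\Theta[h(s)]$. In particular $D[h(T)]<\infty$, and $T$ may serve as a new initial time. Hence $\Theta[h(t)]$ is finite and non-increasing near $t^*$. It is bounded below by \eqref{eq:ode}, and $E[h(t)]\to0$. This completes the proof.
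\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\alpha<5$.
\begin{itemize}
\item[(i)] Theorem \ref{thm:basin} fails if $\nu$ is replaced by any number smaller than $3/2$.
\item[(ii)] For all small $\delta,r>0$ there is $h_0$ satisfying \eqref{eq:basin}, with $\mu$ comparable to $r^2$ and $E[h_0]$ comparable to $\delta^2r^3$, such that $E[h(t)]\ge\frac14E[h_0]$ for $t\le c\,\delta^{1-\alpha}r^{-p}$.
\end{itemize}
In particular, for $\alpha<1$ the bound \eqref{eq:tstar} is attained up to a constant factor.
\end{proposition}

\begin{proof}
(i) Let $h_0=A\bigl(r^2+(\cos2r-\cos\theta)_+\bigr)$, where $A$ is fixed by $\bar h_0=1$. Then $A\to1$ as $r\to0$, and $\mu=Ar^2$. By \eqref{eq:E} with $\ell=-A\cos\theta$, we have $E[h_0]\le Cr^3$. Every circle $\ell$ of average $1$ satisfies
\[
\ell(2r)+\ell(-2r)=2+2(\ell(0)-1)\cos2r\ge2(1-\cos2r).
\]
For small $r$ this exceeds $3Ar^2$. Hence no such circle lies below $\frac32h_0$.

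(ii) Fix a non-zero $\chi\in C_c^\infty(-1,1)$ with $\int\chi=0$, and let
\[
h_0=r^2+(1-r^2)(1-\cos\theta)+\delta r^2\chi(\theta/r).
\]
Then $\mu$ and $E[h_0]$ have the stated sizes, \eqref{eq:basin} holds for small $\delta$, and $D[h_0]\le C\delta^pr^{p+3}$. We have $\frac d{dt}(h,h_0)_E=-\int jLh_0$ and $h\le\frac32h_0$. So \eqref{eq:flux} and \eqref{eq:EI} yield
\[
2\bigl(E[h(t)]E[h_0]\bigr)^{1/2}\ge(h(t),h_0)_E\ge2E[h_0]-CE[h_0]^{1/q}\bigl(tD[h_0]\bigr)^{1/p}.
\]
The right-hand side is at least $E[h_0]$ for $t\le cE[h_0]/D[h_0]$.
\end{proof}

\section{Arbitrary initial values -- Long-time behaviour}\label{sec:large}

\subsection{A dichotomy, and the Newtonian case}

\begin{theorem}\label{thm:dichotomy}
Let $\alpha>0$, and let $h$ be a global weak solution. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\min h(t,\cdot)\to0$ as $t\to\infty$.
\item[(b)] $h(t_0)$ satisfies \eqref{eq:basin} for some $t_0\geq 0$. Hence $h$ converges to a positive circle, and it does so in finite time if $\alpha<1$.
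\end{itemize}
If $\alpha=1$ and $\int h_0^{-1}\,d\theta<\infty$, the solutions constructed in Theorem \ref{thm:existence} satisfy \emph{(b)}, and they converge exponentially fast.
\end{theorem}

\begin{proof}
(i) Suppose that $\min h(t_k)\ge2m>0$ for a sequence $t_k\to\infty$. By \eqref{eq:modulus}, there is $\tau>0$ such that $h\ge m$ on all intervals $[t_k,t_k+\tau]$. There, \eqref{eq:taylor} gives $E[h]^{p/2}\le Cm^{-n}D[h]$. By \eqref{eq:EI}, $\int_{t_k}^{t_k+\tau}D[h]\,dt\to0$. Hence \eqref{eq:basin} holds at some time $t_0$. By Theorem \ref{thm:unique}, from that time on $h$ is the solution of Theorem \ref{thm:basin}.

(ii) Let $\alpha=1$, and let $u=h^\eps$ be the approximations from the proof of Theorem \ref{thm:existence}. Lemma \ref{lem:chain} and Parseval's identity give
\[
\frac d{dt}\int_{S^1}\frac{d\theta}u=2\int_{S^1}u'F_\eps[u]\,d\theta\le2\int_{S^1}\bigl((u')^2-(u'')^2\bigr)\,d\theta\le-16E[u].
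\]
By Fatou's lemma, $\int h(t)^{-1}\,d\theta+16\int_0^tE[h]\,ds\le\int h_0^{-1}\,d\theta$. Hence, along some sequence of times tending to infinity, $h$ converges uniformly to a circle $\ell$ with $\int\ell^{-1}\,d\theta<\infty$. A zero of $\ell$ would be a double zero, so $\ell$ is positive. This excludes (a). The rate follows from \eqref{eq:ode} and \eqref{eq:centre}.
\end{proof}

\subsection{Convergence to a circle in the shear-thinning regime}
From now on $\alpha>1$. For $\theta_0\in(0,\pi)$, the droplet $A(\cos\theta-\cos\theta_0)_+$ is a stationary global weak solution. Convergence to a circle therefore requires a condition at the contact points. We say that a global weak solution is a \emph{complete-wetting solution} if, for almost every $s>0$, we have $h(s)\in C^1(S^1)$ and
\begin{equation}\label{eq:SEI}
E[h(t)]+\int_s^tD[h]\,d\tau\le E[h(s)]\qquad\text{for all }t>s .
\end{equation}
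Positive solutions have these properties automatically. Let $\kappa$ be as in \eqref{eq:introrate} if $\alpha\ne5$. If $\alpha=5$, let $\kappa$ be any number in $(\frac15,\frac12)$, on which constants may depend. In all cases $\alpha\kappa>1$.

\begin{theorem}\label{thm:thinning}
Let $\alpha>1$. For every non-negative $h_0\in H^1(S^1)$ there is a complete-wetting solution of \eqref{P}. For every complete-wetting solution there is a circle $h_\infty$ such that
\[
E[h(t)]\le Ct^{-\kappa}\quad(t>0),\qquad\|h(t)-h_\infty\|_{H^1}\le Ct^{-\frac{\alpha\kappa-1}{\alpha+1}}\quad(t\ge1),
\]
with $C$ independent of $h_0$. The bound for the energy fails for every exponent larger than $\min\{\frac3{\alpha+1},\frac2{\alpha-1}\}$.
\end{theorem}

The proof rests on a {\L}ojasiewicz inequality which holds for all non-negative profiles with zero contact angle. We begin with a quantitative form of the contact-angle condition. Let
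\[
\sigma=\frac{2(\alpha-1)}{3\alpha+2}\in(0,1).
\]
We include the case $\eps=0$ by setting $G_0=0$, so that $F_0[v]=Lv$ and $D_0=D$.

\begin{lemma}\label{lem:slope}
Let $\eps\in[0,1)$, and let $0\le v\in C^1(S^1)\cap W^3_{p,\mathrm{loc}}(\{v>0\})$. Then
\begin{equation}\label{eq:slope}
(v')^2\le2G_\eps(v)+\|v\|_\infty\,v+C\,D_\eps[v]^{\frac2{3\alpha+2}}\,v^\sigma\qquad\text{on }S^1 .
\end{equation}
\end{lemma}

\begin{proof}
We write $G=G_\eps$ and $D=D_\eps[v]$. On $\{v>0\}$ define
\[
Q_0=(v')^2-2vv''-v^2,\qquad Q=Q_0+2vG'(v)-2G(v).
\]
Then $Q\le Q_0$, and differentiation gives
\begin{equation}\label{eq:Q}
Q'=-2vF_\eps[v],\qquad\Bigl(\frac{(v')^2}v+v\Bigr)'=-\frac{Q_0v'}{v^2},\qquad\Bigl(\frac{(v')^2-2G(v)}v+v\Bigr)'=-\frac{Qv'}{v^2}.
\end{equation}

(i) We claim that $Q\le Zv^\sigma$ with $Z=CD^{2/(3\alpha+2)}$. Suppose that $Q(\theta_1)=2\lambda>0$ and $v_1=v(\theta_1)>0$. After a reflection, $v'(\theta_1)\le0$. Let $[\theta_1,\theta_2)$ be the maximal interval on which $v>0$ and $Q>\lambda$. There $Q_0>0$, so $v''<0$ at every zero of $v'$. Hence $v'<0$ on $(\theta_1,\theta_2)$, and $\theta_2$ is finite. Integrating the second identity in \eqref{eq:Q} gives
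\[
(v')^2\ge\lambda\,(1-v/v_1)\qquad\text{on }(\theta_1,\theta_2).
\]
Since $v'$ vanishes at the zeros of $v$, this excludes $v(\theta_2)=0$. Thus $Q(\theta_2)=\lambda$. The first identity in \eqref{eq:Q} and H\"older's inequality now yield
\[
\lambda\le2D^{1/p}\Bigl(\int_{\theta_1}^{\theta_2}v^{-1/\alpha}\,d\theta\Bigr)^{1/q}
\le2D^{1/p}\Bigl(\int_0^{v_1}\frac{s^{-1/\alpha}\,ds}{\sqrt{\lambda(1-s/v_1)}}\Bigr)^{1/q}
=CD^{1/p}\bigl(\lambda^{-1/2}v_1^{1-1/\alpha}\bigr)^{1/q}.
\]
Here $\alpha>1$ is used. It follows that $\lambda^{(3\alpha+2)/2}\le CDv_1^{\alpha-1}$, which is the claim.

(ii) If $v'(\theta)=0$, there is nothing to prove. Otherwise we may assume $v'(\theta)>0$. We integrate the third identity in \eqref{eq:Q} from $\theta$ to the next zero of $v'$. By (i),
\[
\frac{(v')^2-2G(v)}v+v\le\|v\|_\infty+\frac Z{1-\sigma}\,v^{\sigma-1}\qquad\text{at }\theta .
\]
Multiplication by $v$ gives \eqref{eq:slope}.
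\end{proof}

\begin{proposition}[{\L}ojasiewicz inequality]\label{prop:loj}
Let $\gamma=1+1/\kappa$. Every $0\le v\in C^1(S^1)\cap W^3_{p,\mathrm{loc}}(\{v>0\})$ with $\bar v=1$ satisfies
\[
E[v]^\gamma\le C\,D[v].
\]
\end{proposition}

\begin{proof}
We have $\gamma=\max\{\frac{p+3}3,\frac p2\}$ if $\alpha\ne5$, and $3<\gamma<6$ if $\alpha=5$. In all cases
\begin{equation}\label{eq:gamma}
p+3\le3\gamma,\qquad2\gamma\le3\alpha+2,\qquad r^{6\gamma/p}\Lambda(r)\le Cr^3\quad\text{for }r\in(0,1].
\end{equation}
Write $E=E[v]$ and $D=D[v]$. We may assume that $E>0$ and $D<\infty$.

(i) \emph{A rough bound.} Integrate \eqref{eq:slope} with $\eps=0$, and use $\int v^\sigma\le\int v=2\pi$ and $\|v\|_\infty\le1+C\|v'\|_2$. This gives $\|v'\|_2^2\le C(1+D^{2/(3\alpha+2)})$, and hence $E^\gamma\le C(1+D)$.

(ii) \emph{If $D[v_k]\to0$, then $E[v_k]\to0$.} By (i) and \eqref{eq:slope}, the $v_k$ are uniformly Lipschitz. Along a subsequence they converge uniformly to some $v_*$. They converge in $C^2_{\mathrm{loc}}(\{v_*>0\})$, and on $\{v_*>0\}$ we have $Lv_*=0$ and $(v_*')^2\le Cv_*$. On $\{v_*=0\}$, \eqref{eq:slope} gives $v_k'\to0$. By dominated convergence, $v_k\to v_*$ in $H^1(S^1)$.

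On each component of $\{v_*>0\}$, the function $v_*$ agrees with an element of $\K$. If the component has an endpoint $a$, this element has a double zero there. It is thus a positive multiple of $1-\cos(\theta-a)$, and the component is $S^1\setminus\{a\}$. In either case $v_*\in\K$, and so $E[v_k]\to0$.

By (i) and (ii), it remains to treat $E=c_1r^3$ with $r\le r_0$, where $c_1$ is the constant of Lemma \ref{lem:shape} and $r_0$ is a small constant. We have to show that $D\ge cr^{3\gamma}$. Let $v$ attain its minimum $\mu$ at $0$.

(iii) \emph{The case $\mu\ge r^2$.} We apply Lemma \ref{lem:shape} and \eqref{eq:poincare} with $\sqrt\mu$ in place of $r$. Since $\Lambda$ decreases, this gives $r^3\le C\Lambda(r)D^{2/p}$. By \eqref{eq:gamma}, $D\ge cr^{3\gamma}$.

(iv) \emph{The case $\mu<r^2$.} Let $\lambda\in(0,1)$ be a small constant, to be chosen, and suppose that
\begin{equation}\label{eq:smallD}
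D\le\lambda^{n+p}r^{3\gamma}.
\end{equation}
We derive a contradiction. The constants below do not depend on $\lambda$. If $v\geq\lambda\rho^2$ everywhere, then \eqref{eq:poincare} and \eqref{eq:gamma} give $E\le C\lambda^2r^3$, which is false for small $\lambda$. Hence there are a smallest point $\theta_-$ and a largest point $\theta_+$ in $[-\pi,\pi]$ at which $v\le\lambda\rho^2$. By Lemma \ref{lem:shape}, both lie in $[-r,r]$ if $\lambda$ is small.

Let $\ell\in\K$ agree with $v$ up to second order at $\pi$, and put $z=v-\ell$. From \eqref{eq:pointwise}, \eqref{eq:gamma} and \eqref{eq:smallD} we obtain
\begin{equation}\label{eq:outer}
\int_{[-\pi,\pi]\setminus[\theta_-,\theta_+]}(z')^2\,d\theta\le C\lambda^2r^3,\qquad|z'(\theta_\pm)|\le C\lambda r .
\end{equation}
Since $D\le r^{\alpha+4}$, we have $D^{2/(3\alpha+2)}\le r^{2(1-\sigma)}$. Moreover, $v\le Cr^2$ on $[-r,r]$ and $v(\theta_\pm)\le4\lambda r^2$. So \eqref{eq:slope} gives
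\[
|v'|\le Cr\quad\text{on }[-r,r],\qquad|v'(\theta_\pm)|\le C\lambda^{\sigma/2}r .
\]
Together with \eqref{eq:outer}, this yields $|\ell'(\theta_\pm)|\le C\lambda^{\sigma/2}r$.

Write $\ell'=B\sin(\theta-\theta_1)$ with $B\ge0$. We have $\|v'\|_2\le C$ and $v(\pi)-v(r)\ge c-Cr^2$. Hence \eqref{eq:outer} implies $c\le B\le C$ if $r_0$ is small. The points $\theta_\pm$ are at most $2r$ apart, so they lie within $C\lambda^{\sigma/2}r$ of the same zero of $\ell'$. Therefore $\theta_+-\theta_-\le C\lambda^{\sigma/2}r$, and $|z'|\le Cr$ on $[\theta_-,\theta_+]$. By \eqref{eq:E},
\[
c_1r^3=E\le\tfrac12\|z'\|_2^2\le C\lambda^{\sigma/2}r^3 .
\]
This is false for small $\lambda$. Hence \eqref{eq:smallD} fails, and the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:thinning}}]
(i) \emph{Existence.} Let $h^\eps\to h$ as in the proof of Theorem \ref{thm:existence}. In this step constants may depend on $h_0$ and $s$. By Fatou's lemma, for almost every $s$ there is a subsequence along which $u=h^\eps(s)\in W^3_p(S^1)$ and $D_\eps[u]\le C$.

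Put $P=u+u''-G_\eps'(u)$, so that $P'=F_\eps[u]$. At a maximum point of $u$ we have $u\geq1>\eps$, and hence $P\le\|u\|_\infty$ there. Since $u\ge\eps/2$ and $n/p<2$, we also have $\|P'\|_1\le C\eps^{-2}$. Therefore
\[
\int_{S^1}|G_\eps'(u)|\,d\theta=\int_{S^1}P\,d\theta-2\pi\le C\eps^{-2}.
\]
By Lemma \ref{lem:penalised}, $G_\eps(u)=\frac13(\eps-u)_+|G_\eps'(u)|\le C\eps^3|G_\eps'(u)|$. It follows that $\int G_\eps(u)\,d\theta\to0$.

On compact subsets of $\{h(s)>0\}$ the functions $u$ are bounded in $W^3_p$, so they converge to $h(s)$ in $C^1$. Passing to the limit in \eqref{eq:slope} gives $|h(s)'|^2\le Ch(s)^\sigma$ on $\{h(s)>0\}$. Thus $h(s)\in C^1(S^1)$. Inequality \eqref{eq:slope} also gives
\[
\limsup_{\eps\to0}\int_{\{h(s)\le\delta\}}(u')^2\,d\theta\le C\delta^\sigma,\qquad 0<\delta<1 .
\]
Hence $u\to h(s)$ in $H^1(S^1)$, and $E_\eps[u]\to E[h(s)]$. The energy identity of Lemma \ref{lem:penalised} and lower semicontinuity now yield \eqref{eq:SEI}.

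(ii) \emph{Decay of the energy.} Let $h$ be any complete-wetting solution, and put $I(t)=\int_t^\infty D[h]\,d\tau$. By \eqref{eq:SEI} and Proposition \ref{prop:loj}, for almost every $t$,
\[
I(t)^\gamma\le E[h(t)]^\gamma\le CD[h(t)]=-C\frac{dI}{dt}(t).
\]
Integration gives $I(t)\le Ct^{-\kappa}$. Using \eqref{eq:SEI} once more, we obtain for every $t>0$
\[
\frac t2E[h(t)]^\gamma\le\int_{t/2}^tE[h(s)]^\gamma\,ds\le CI(t/2)\le Ct^{-\kappa}.
\]
Since $\kappa+1=\kappa\gamma$, this means $E[h(t)]\le Ct^{-\kappa}$.

(iii) \emph{Convergence of the centre.} For $t\ge1$ we now have $\|h(t)\|_\infty\le C$. By \eqref{eq:flux},
\[
\int_t^{2t}\Bigl|\frac d{d\tau}\Pi h\Bigr|\,d\tau\le C\int_t^{2t}D[h]^{1/q}\,d\tau\le Ct^{1/p}I(t)^{1/q}\le Ct^{-(\alpha\kappa-1)/p}.
\]
Summing over dyadic intervals, we see that $\Pi h(t)$ converges to some $h_\infty\in\K$ at the rate $t^{-(\alpha\kappa-1)/p}$. The remainder $h(t)^\perp$ decays at least as fast, because $\kappa(\alpha-1)\le2$ is equivalent to $\kappa/2\ge(\alpha\kappa-1)/p$. The limit is non-negative, so it is a circle.

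(iv) \emph{Optimality.} By Theorem \ref{thm:rate}, the exponent cannot exceed $2/(\alpha-1)$. For $\alpha<5$ and large $t$, apply Proposition \ref{prop:sharp} (ii) with $\delta$ fixed and $r=ct^{-1/p}$. This gives a positive solution with $E[h(t)]\ge ct^{-3/p}$.
\end{proof}

\begin{remark}
The proof cannot be extended to $\alpha<1$, because Proposition \ref{prop:loj} is false there for every $\gamma>0$. To see this, mollify the droplet $A(\cos\theta-\cos\theta_0)_+$ at scale $\delta$, add $\delta$, and renormalise the average. The energy of the resulting positive function $v$ stays away from zero. But $Lv$ vanishes except on two intervals of length $O(\delta)$, where $v=O(\delta)$ and $Lv=O(\delta^{-2})$. Thus $D[v]=O(\delta^{1-\alpha})\to0$. Excluding alternative (a) of Theorem \ref{thm:dichotomy} for all positive initial values would require a lower bound on the thickness, such as the entropy provides for $\alpha=1$.
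\end{remark}

\end{document}
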